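\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Part}{Part}
\DeclareMathOperator{\var}{var}
\newcommand{\LOC}{\mathrm L_{\mathbf{OC}}}

\title[Quasiidentities and overcommutative varieties]
{Identities and quasiidentities in lattices\\
of overcommutative semigroup varieties:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Shaprynski\v{\i}'s theorem, which determines when the
overcommutative subvarieties of a semigroup variety form a lattice with a
non-trivial identity or quasiidentity. The proof rests on a single semigroup
identity of the form $xt\,a(x,y)=yt\,b(x,y)$, where the words $a$ and $b$ need
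not be known.
\end{abstract}

\maketitle

\section{Introduction and summary}\label{intr}

A semigroup variety either consists of periodic semigroups or contains all
commutative semigroups. Varieties of the second kind are called
\emph{overcommutative}, and they form a lattice $\mathbf{OC}$. For
$\mathcal V\in\mathbf{OC}$, we write $\LOC(\mathcal V)$ for the ideal of
$\mathbf{OC}$ generated by $\mathcal V$.

Volkov~\cite{Volkov} decomposed $\mathbf{OC}$ into a subdirect product of
finite lattices. Vernikov used this decomposition to study particular laws in
$\LOC(\mathcal V)$, such as distributivity and modularity; see the
survey~\cite{SVV}. Shaprynski\v{\i}~\cite{Sh} then found all $\mathcal V$ for
which $\LOC(\mathcal V)$ obeys any non-trivial law at all. The purpose of this
note is to simplify the proof of his result.

The statement requires some notation. A variety is \emph{permutative} if, for
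some $k$ and some permutation $g\ne1$ of $\{1,\dots,k\}$, it satisfies
\begin{equation}\label{permut}
x_1x_2\cdots x_k=x_{g(1)}x_{g(2)}\cdots x_{g(k)}.
\end{equation}
Let $\mathcal{LZ}=\var\{xy=x\}$ and
$$\mathcal X=\var\{xyzt=xytz,\ x^2y^2=y^2x^2=(xy)^2\},$$
and let $\mathcal{RZ}$ and $\overleftarrow{\mathcal X}$ be their left-right
duals. A lattice identity or quasiidentity is \emph{non-trivial} if it fails in
some lattice.

\begin{theorem}[Shaprynski\v{\i}~\cite{Sh}]\label{main}
Let $\mathcal V\in\mathbf{OC}$. Each of the following conditions implies all
the others:
\begin{itemize}
\item[$a)$] some non-trivial identity holds in $\LOC(\mathcal V)$;
\item[$b)$] some non-trivial quasiidentity holds in $\LOC(\mathcal V)$;
\item[$c)$] $\LOC(\mathcal V)$ has the same identities as some finite lattice;
\item[$d)$] $\LOC(\mathcal V)$ has the same quasiidentities as some finite
lattice;
\item[$e)$] $\mathcal V$ is permutative, and none of $\mathcal{LZ}$,
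$\mathcal{RZ}$, $\mathcal X$, $\overleftarrow{\mathcal X}$ is a subvariety of
$\mathcal V$.
\end{itemize}
\end{theorem}

The main work is to deduce $d)$ from $e)$. As in~\cite{Sh}, we do this by
bounding the sizes of Volkov's factors. The argument of~\cite{Sh} solves the
word problem in $\mathcal X$, derives $x^ny^nz^n=y^nx^nz^n$ by induction, and
then derives $xtx^{n-1}y^nz^n=yty^{n-1}x^nz^n$ by examining four cases. It
finally uses these identities and specially chosen sets of letters to put
pairs of words into a normal form.

Our observation is that \emph{any} identity $xt\,a(x,y)=yt\,b(x,y)$ does the
work of both these identities, whatever $a$ and $b$ are. Such an identity can
be read off from the hypotheses, either at once or after one short
computation. The induction and the four cases thus disappear, and only a
necessary condition for failure in $\mathcal X$ is needed. The bound then comes
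from counting patterns of at most $4k$ letters. For the implication from $b)$
to $e)$ we follow~\cite{Sh}, merging two of its cases.

Sections~\ref{decomp} and~\ref{prel} prepare the proof, which occupies
Section~\ref{proof}. They include proofs of the results of Volkov and Perkins
that we use. Apart from textbook material, we quote only two facts about
lattices, both used in~\cite{Sh} as well:
\begin{itemize}
\item[(A)] every finite lattice embeds in the lattice $\Part(S)$ of all
equivalences on some finite set $S$~\cite{PT};
\item[(B)] every non-trivial lattice quasiidentity fails in some finite
lattice~\cite{BG}.
\end{itemize}

\section{Decomposition of the lattice $\LOC(\mathcal V)$}\label{decomp}

Words are taken over a countably infinite alphabet. We write $\ell(w)$ for the
length of $w$ and $\equiv$ for equality of words. The \emph{multiplicity} of a
letter in a word is the number of its occurrences. Two words are
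\emph{anagrams} if every letter has the same multiplicity in both, and an
identity between anagrams is \emph{balanced}. A variety is overcommutative
exactly when all its identities are balanced.

From now on $\mathcal V\in\mathbf{OC}$ is fixed, and $u\sim v$ means that $u=v$
holds in $\mathcal V$. Let $L$ be the lattice of those fully invariant
congruences on the free semigroup that contain $\sim$ and consist of balanced
pairs. It is dual to $\LOC(\mathcal V)$. Conditions $a)$--$d)$ are invariant
under lattice duality, so we may work with $L$.

An \emph{anagram class} is the finite set $W$ of all anagrams of some word. The
group $G_W$ of multiplicity-preserving permutations of its letters acts on $W$
by renaming. Let $C(W)$ be the sublattice of $\Part(W)$ formed by the
$G_W$-invariant equivalences that contain the restriction of $\sim$ to $W$.

\begin{proposition}[Volkov~\cite{Volkov}]\label{volkov}
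The lattice $L$ embeds in $\prod_WC(W)$, and every $C(W)$ embeds in $L$. Hence
a quasiidentity holds in $L$ if and only if it holds in every $C(W)$.
\end{proposition}

\begin{proof}
A member of $L$ is the disjoint union of its restrictions to the anagram
classes, and meets and joins are computed class by class. This gives the first
embedding.

Let the words of $W$ have length $n$ and involve $m$ letters. Call a word
\emph{deep} if it is longer than $n$, or has length $n$ and involves fewer than
$m$ letters. For $\alpha\in C(W)$, define an equivalence $\alpha^*$ class by
class. On a renamed copy of $W$ it is the corresponding copy of $\alpha$, which
is well defined by $G_W$-invariance. On a class of deep words it is universal.
On any other class it is $\sim$.

Multiplications and substitutions preserve $\sim$, preserve balanced pairs, and
send deep words to deep words. They also send each copy of $W$ to deep words,
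unless they merely rename its letters one-to-one. Hence $\alpha^*\in L$. On
each class, the map $\alpha\mapsto\alpha^*$ is either constant or a lattice
isomorphism, and on $W$ it is the identity map. So it is an embedding.
\end{proof}

\section{Preliminaries on balanced identities}\label{prel}

Factors of words may be empty unless stated otherwise. The first lemma is
classical.

\begin{lemma}[Perkins~\cite{Perkins}; see also~\cite{PY}]\label{middle}
If $\mathcal V$ satisfies~\eqref{permut}, then $awb\sim aw'b$ whenever $w,w'$
are anagrams and $\ell(a),\ell(b)\ge k$.
\end{lemma}

\begin{proof}
Write~\eqref{permut} as $pzu=pqzv$, where $p$ is the longest common prefix of
the two sides, $z$ is a letter, and $q$ is non-empty. Let $s$ be a new letter.
Inserting $s$ after $p$, or before $z$, gives consequences of this identity, so
$psqzv\sim pszu\sim pqszv$. No letter repeats in $psqzv$. Therefore, between a
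prefix of length at least $\ell(p)$ and a suffix of length at least $\ell(zv)$,
any letter commutes with any word of length at least $\ell(q)$.

Now let $\ell(a),\ell(b)\ge k$, and write $b\equiv cb'$ with $\ell(c)=\ell(q)$.
For letters $x,y$ we get $axycb'\sim aycxb'\sim ayxcb'$. Thus adjacent letters
of $w$ may be transposed.
\end{proof}

A letter of a word is \emph{simple} if its multiplicity is $1$, and
\emph{multiple} otherwise. The next lemma is the part
of~\cite[Lemma~3.2]{Sh} that we need, and the use of squares in its proof comes
from there.

\begin{lemma}\label{X}
A balanced identity that fails in $\mathcal X$ has, up to interchanging its
sides, the form $ptu=qtv$, where $t$ is a simple letter, $p\not\equiv q$, and
$\ell(p)\le1$.
\end{lemma}

\begin{proof}
In $\mathcal X$, the letters from the third position on may be rearranged
freely. If $x,y$ are distinct multiple letters of a word, then its anagrams
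starting with $xy$, $xx$, $yy$ can be rearranged to start with $(xy)^2$,
$x^2y^2$, $y^2x^2$ respectively, so they are all equal in $\mathcal X$. It
follows that
\begin{itemize}
\item[$(*)$] two anagrams are equal in $\mathcal X$ if each starts with two
multiple letters (distinct or not).
\end{itemize}

Take a balanced identity not of the stated form. If a simple letter is first or
second on either side, then the sides agree up to and including that letter.
So the identity holds in $\mathcal X$ if a second letter is simple, or if
$(*)$ applies. Otherwise it is $tu=tv$, where $t$ is simple and $u,v$ are empty
or start with multiple letters. In the latter event, rearrange from the third
position on so that $u$ and $v$ start with squares of letters, and apply $(*)$
to $u$ and $v$.
\end{proof}

\begin{lemma}\label{exchange}
If $\mathcal V$ is permutative and contains neither $\mathcal{LZ}$ nor
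$\mathcal X$, then it satisfies an identity
\begin{equation}\label{ex}
xt\,a(x,y)=yt\,b(x,y),
\end{equation}
where $x,y,t$ are distinct letters and the words $a,b$ involve only $x$ and
$y$.
\end{lemma}

\begin{proof}
Since $\mathcal X\nsubseteq\mathcal V$, we have $ptu\sim qtv$ as in
Lemma~\ref{X}. If $\ell(p)=\ell(q)$, then $p$ and $q$ are distinct letters.
Substituting $x$ for $p$, and $y$ for all letters other than $p$ and $t$,
gives~\eqref{ex}.

Otherwise we may assume $\ell(p)<\ell(q)$. Substitute $x$ for all letters other
than $t$, and multiply by $x$ on the left if $p$ is empty. This gives
\begin{equation}\label{shift}
xtx^{r+s}\sim x^{r+1}tx^s
\end{equation}
with $r\ge1$ and $s\ge0$. Iterating~\eqref{shift} replaces $r$ by any multiple
of $r$, as in~\cite[Lemma~3.5]{Sh}. So we may assume $r\ge k$, where $k$ is
taken from~\eqref{permut}.

Since $\mathcal{LZ}\nsubseteq\mathcal V$, some identity of $\mathcal V$ has
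sides starting with different letters. Substituting $x^{r+1}$ for one of these
letters and $y^{r+1}$ for all other letters, we get $x^{r+1}c\sim y^{r+1}d$ for
some words $c,d$ in $x,y$. Then
\begin{align*}
xt\,x^{r+s}cy^sx^k
&\sim x^{r+1}tx^scy^sx^k&&\text{by \eqref{shift}}\\
&\sim x^{r+1}ctx^sy^sx^k&&\text{by Lemma~\ref{middle}}\\
&\sim y^{r+1}dtx^sy^sx^k&&\text{by the choice of $c,d$}\\
&\sim y^{r+1}ty^sdx^{s+k}&&\text{by Lemma~\ref{middle}}\\
&\sim yt\,y^{r+s}dx^{s+k}&&\text{by \eqref{shift},}
\end{align*}
which is an identity of the form~\eqref{ex}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Identities are quasiidentities, so $a)$ implies $b)$ and $d)$ implies $c)$.
Also $c)$ implies $a)$, because a finite lattice generates a locally finite
variety, while the free lattice on three generators is infinite. Two
implications close the cycle.

\smallskip

$b)\longrightarrow e)$. Suppose that $e)$ fails. We show that, for every $m$,
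the lattice $\Pi_m=\Part(\{1,\dots,m\})$ embeds in some $C(W)$. By~(A), (B) and
Proposition~\ref{volkov}, this rules out $b)$.

\smallskip

\emph{Case} 1: $\mathcal V$ is not permutative. Let $W$ be the anagram class of
$x_1\cdots x_m$, on which $\sim$ is trivial. For $\pi\in\Pi_m$, let $S_\pi$ be
the group of permutations of the positions $1,\dots,m$ that preserve each block
of $\pi$. Its orbits on $W$ define a member of $C(W)$, since permuting positions
commutes with renaming letters. The full symmetric group of the positions acts
regularly on $W$, and we have $S_{\pi\wedge\rho}=S_\pi\cap S_\rho$ and
$S_{\pi\vee\rho}=\langle S_\pi,S_\rho\rangle$. So this embeds $\Pi_m$ in $C(W)$.

\smallskip

\emph{Case} 2: up to left-right duality, $\mathcal V$ contains $\mathcal{LZ}$
or $\mathcal X$. Let $W$ be the anagram class of
$x_0x_1^2x_2^3\cdots x_m^{m+1}$. Then $G_W$ is trivial, so
$C(W)\cong\Part(W/{\sim})$, and it suffices to show that $|W/{\sim}|\ge m$.

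For $1\le i\le m$, choose a word of $W$ starting with $x_ix_0$. These words are
clearly distinct in $\mathcal{LZ}$. They are also distinct in $\mathcal X$,
because no application of a defining identity changes the prefix $x_ix_0$.
Indeed, $xyzt=xytz$ never changes the first two letters of a word. The other
identities rewrite a factor of length at least $4$ without simple letters, and
such a factor lies to the right of $x_0$.

\smallskip

$e)\longrightarrow d)$. It suffices to bound $|C(W)|$ independently of $W$.
Indeed, the lattices $C(W)$ then fall into finitely many isomorphism classes.
By Proposition~\ref{volkov}, the product of representatives of these classes is
a finite lattice with the same quasiidentities as $L$.

Take $k$ from~\eqref{permut}. Lemma~\ref{exchange} and its left-right dual give
identities $xta=ytb$ and $a'tx=b'ty$ of $\mathcal V$, with $a,b,a',b'$ words in
$x,y$. Put
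$$N=2k+1+\max\{\ell(a),\ell(a')\}.$$
Fix $W$ and a letter $z$ of greatest multiplicity in its words. The
\emph{border} of a word consists of its first $k$ and last $k$ positions (all
positions, if the word is shorter than $2k$). By Lemma~\ref{middle}, words of
$W$ that agree on the border are $\sim$-equivalent. Call a word of $W$
\emph{reduced} if each letter on its border either is $z$ or has multiplicity
less than $N$.

\smallskip

\emph{Every $\sim$-class in $W$ contains a reduced word.} Choose $w$ in the
class with as many occurrences of $z$ on the border as possible. Suppose that a
letter $x\not\equiv z$ of multiplicity at least $N$ occurs on the border; by
symmetry, let it be among the first $k$ letters. Write $w\equiv dxefh$ with
$\ell(dxe)=k+1$ and $\ell(h)=k$, so that $e$ is non-empty. Each of $x$ and $z$
occurs in $f$ at least $N-2k-1\ge\ell(a)$ times. Hence $f$ is an anagram of
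$a(x,z)f'$ for some $f'$. Lemma~\ref{middle} and the identity $xta=ytb$ give
$$w\sim dxe\,a(x,z)f'h\sim dze\,b(x,z)f'h.$$
The last word has one more $z$ on its border than $w$, a contradiction.

\smallskip

Given a pair $(u,v)$ of reduced words, list the letters in the border positions
of $u$ and then of $v$, from left to right, as $s_1,\dots,s_n$. Here $n\le4k$
depends only on $W$. The \emph{type} of $(u,v)$ records two numbers for each
$i$: the least $j$ with $s_j\equiv s_i$, and the minimum of $N$ and the
multiplicity of $s_i$. There are at most $(4kN)^{4k}$ types.

Let a pair $(u',v')$ of reduced words, with list $s'_1,\dots,s'_n$, have the
same type as $(u,v)$. Then $s_i\mapsto s'_i$ is a well-defined injection. It
preserves multiplicities, since a listed letter of multiplicity at least $N$
must be $z$. It therefore extends to some $g\in G_W$. Now $g(u)$ and $g(v)$
agree on the border with $u'$ and $v'$ respectively, so $g(u)\sim u'$ and
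$g(v)\sim v'$. Thus a member of $C(W)$ contains $(u,v)$ if and only if it
contains $(u',v')$.

Since every $\sim$-class contains a reduced word, a member of $C(W)$ is
determined by the set of types of the reduced pairs it contains. Consequently
$$|C(W)|\le2^{(4kN)^{4k}}$$
for every $W$, and the proof is complete.\qed

\begin{remark}
Case~2 shows that an identity~\eqref{ex} fails in both $\mathcal{LZ}$ and
$\mathcal X$. So $e)$ has an equational form: $\mathcal V$ is permutative and
satisfies identities $xta=ytb$ and $a'tx=b'ty$ for some words $a,b,a',b'$ in
$x,y$.
\end{remark}

\begin{remark}
The appeal to~(A) is unavoidable, in the sense that Theorem~\ref{main} quickly
implies~(A). Let $\mathcal V$ be the variety of all semigroups, and let
$p\ne q$ be elements of a finite lattice $K$. The quasiidentity saying that the
operation tables of $K$ force $p=q$ is non-trivial. By the theorem and
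Proposition~\ref{volkov}, it fails in some $C(W)$. Hence homomorphisms into
finite lattices $\Part(W)$ separate the elements of $K$. So $K$ embeds in a
finite product of such lattices, and thus in $\Part(S)$ for a disjoint union
$S$ of finitely many finite sets.
\end{remark}

\end{document}
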